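\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PB}{\mathsf{P}_2(\Sigma_b)}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\G}{\mathsf{G}}

\title[Helly graphs and double Kodaira fibrations]{Helly quotients of surface braid groups and biautomaticity of double Kodaira fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Sigma_b$ be a closed Riemann surface of sufficiently large genus $b$. We prove that the fundamental group of every finite cover of $\Sigma_b\times\Sigma_b$ branched over the diagonal acts geometrically on a Helly graph, and is therefore biautomatic. This applies to the diagonal double Kodaira fibrations of Causin, Polizzi and Sabatino and to the Atiyah--Kodaira construction, whose groups are neither hyperbolic nor cocompactly cubulated. The same conclusion holds for the quotient of the pure braid group $\PB$ by any power of the full twist. The graph is explicit and is built from a tiling of $\Sigma_b$ by pentagons.
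\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A \emph{Kodaira fibration} is a non-isotrivial holomorphic submersion, with connected fibres, from a compact complex surface $S$ onto a curve. Such a surface is aspherical and has positive signature. Its homotopy type is thus determined by $\pi_1(S)$, an extension of one surface group by another which is not virtually a direct product of surface groups.

The examples of Kodaira \cite{Ko} and Atiyah \cite{At} are branched covers of a product of curves, and they fibre over both factors; see \cite{CR} for the general notion of a \emph{double Kodaira fibration}. Causin and Polizzi \cite{CP} and Polizzi and Sabatino \cite{PS} obtained double Kodaira fibrations from Galois covers
\begin{equation}\label{eq:cover}
\mathbf f\colon S\longrightarrow \Sigma_b\times\Sigma_b
\end{equation}
branched with order $n\geq 2$ over the diagonal $\Delta$. These are the \emph{diagonal double Kodaira fibrations of type $(b,n)$}. Let $A_{12}$ be a meridian of $\Delta$ in the pure braid group $\PB=\pi_1(\Sigma_b\times\Sigma_b-\Delta)$. The Galois groups studied in \cite{CP,PS} are finite quotients of
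\[
\Gamma_{b,n}=\PB/\langle\!\langle A_{12}^n\rangle\!\rangle ,
\]
and $\pi_1(S)$ is the corresponding kernel. Our subject is the geometry of the infinite groups $\Gamma_{b,n}$ and $\pi_1(S)$.

Like all double \'etale Kodaira fibrations, these surfaces carry locally $\mathrm{CAT}(0)$ metrics, see \cite{St,LP}. This does not provide a combinatorial form of non-positive curvature, since a $\mathrm{CAT}(0)$ group need not be biautomatic \cite{LM}. The two classical sources of biautomatic structures are not available either. The group $\pi_1(S)$ is not hyperbolic, and by a theorem of Delzant and Py \cite{DP} it acts geometrically on no $\mathrm{CAT}(0)$ cube complex (Remark \ref{rmk:not}). Hierarchically hyperbolic surface-by-surface groups are studied in \cite{DDLRS}, but hierarchical hyperbolicity does not imply biautomaticity \cite{HV}.

We show that the following notion, from \cite{CCGHO}, does apply.

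\begin{definition}
A connected graph is \emph{Helly} if every family of pairwise intersecting combinatorial balls has a common vertex. A group is \emph{Helly} if it acts geometrically, that is, properly and cocompactly, on a locally finite Helly graph.
\end{definition}

\begin{main}[see Corollary \ref{cor:braid} and Theorem \ref{thm:kodaira}]
There is an integer $b_0$ such that, for all $b\geq b_0$, the following groups are Helly.
\begin{itemize}
\item[$\boldsymbol{(1)}$] The groups $\Gamma_{b,n}$, for all $n\geq 2$.
\item[$\boldsymbol{(2)}$] The fundamental groups of all finite covers of $\Sigma_b\times\Sigma_b$, Galois or not, that are branched only over $\Delta$. These include the fundamental groups of all diagonal double Kodaira fibrations of type $(b,n)$.
\end{itemize}
Consequently, these groups are biautomatic and act geometrically on proper injective metric spaces.
\end{main}

We know of no earlier proof of biautomaticity for these groups. The constant $b_0$ depends neither on the Galois group nor on the branching order. Some hypothesis on the fibration is necessary, because a ramified base change of any Kodaira fibration has a fundamental group that is not biautomatic (Corollary \ref{cor:basechange}). Our method does not reach small values of $b$, in particular the genus $2$ examples of \cite{PS}, for the reason given in Remark \ref{rmk:squares}. Nor does it settle the question for $\PB$ itself.

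The proof uses the local-to-global theorem of Chalopin, Chepoi, Hirai and Osajda \cite{CCHO}. The idea of producing a Helly graph by turning the cells of a complex into cliques goes back to Bandelt and van de Vel \cite{BV}. It was applied to Garside and Artin groups by Huang and Osajda \cite{HO}, and to partially ordered sets by Haettel \cite{Ha}. What is new here is the treatment of the branch locus. We order the vertices of a triangulation of the branched cover by increasing paths, which may change sheet along the diagonal. Reversing the order amounts to dualizing the tiling, so a single intersection property has to be checked. That property fails for tilings by squares and holds for tilings by pentagons.

Section \ref{sec:prelim} collects the facts on graphs and tilings that we need. In Section \ref{sec:graph} we attach a graph to a branched cover, and in Section \ref{sec:helly} we prove that it is Helly. Section \ref{sec:kodaira} contains the applications to Kodaira fibrations.

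\medskip
\noindent\textbf{Notation and conventions.} Finite branched covers of complex surfaces are connected and normal. Cells are closed. We write $B(x,r)$ for the open metric ball with centre $x$ and radius $r$, and $[p,q]=\{r : p\leq r\leq q\}$ for an interval in a partially ordered set. For basic facts on $\mathrm{CAT}(0)$ spaces we refer to \cite{BH}.

\section{Combinatorial preliminaries: Helly graphs and pentagonal tilings}\label{sec:prelim}

A \emph{clique} of a graph is a set of pairwise adjacent vertices, and the \emph{clique complex} has the cliques as its simplices. A graph is \emph{clique-Helly} if every family of pairwise intersecting maximal cliques has a common vertex. We will use two known results.

\begin{theorem}[\cite{CCHO}; see also {\cite[Section 1.1]{CCGHO}}]\label{thm:local}
A connected, locally finite graph is Helly if and only if it is clique-Helly and its clique complex is simply connected.
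\end{theorem}

\begin{theorem}[{\cite[Theorem 1.5]{CCGHO}}]\label{thm:consequences}
A Helly group is biautomatic and acts geometrically on a proper injective metric space.
\end{theorem}

\begin{definition}
A \emph{$5$-tiling} of a surface is a locally finite polygonal decomposition in which every face has at least five sides and every vertex has degree at least five.
\end{definition}

Choose a centre in each face of a $5$-tiling and join it to the corners of that face. This cuts the surface into quadrilaterals, one for each edge of the tiling. Declaring them to be Euclidean unit squares, we obtain the \emph{radial square complex}, and we always give the surface the resulting length metric. The total angle at each vertex of this complex is at least $5\pi/2$. Every face lies within distance $1$ of its centre, hence within distance $2$ of each of its vertices. The dual of a $5$-tiling is a $5$-tiling with the same radial square complex and the same barycentric subdivision.

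Let $H$ be the universal cover of a closed oriented surface with a $5$-tiling. Then $H$ is a plane and its radial square complex is $\mathrm{CAT}(0)$. The $1$-skeleton $\mathsf R$ of this complex is therefore a median graph \cite{Ch}. In particular, two distinct vertices of $\mathsf R$ have at most two common neighbours, every $4$-cycle bounds a square, and three vertices at mutual distance $2$ have a common neighbour. We identify each face with its centre. Two distinct faces then meet if and only if they are at distance $2$ in $\mathsf R$.

\begin{lemma}\label{lem:faces}
The faces of $H$ have the following properties.
\begin{itemize}
\item[$\boldsymbol{(1)}$] The intersection of a non-empty family of pairwise intersecting faces is a cell. In particular, it contains a vertex.
\item[$\boldsymbol{(2)}$] If $F_1,F_2,F_3,F_4$ are faces with $F_i\cap F_{i+1}\neq\emptyset$ for all $i\in\mathbb Z/4$, then $F_1\cap F_3\neq\emptyset$ or $F_2\cap F_4\neq\emptyset$.
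\end{itemize}
\end{lemma}

\begin{proof}
$\boldsymbol{(1)}$ By the properties of $\mathsf R$, two distinct intersecting faces meet in a vertex or in an edge, and three pairwise intersecting faces have a common vertex. We may assume that the family contains two distinct faces $F_1,F_2$. If $F_1\cap F_2$ is a vertex, it belongs to every face of the family.

Suppose that $F_1\cap F_2$ is an edge with ends $u,v$. Since $F_1,F_2$ are the only common neighbours of $u$ and $v$ in $\mathsf R$, every other face of the family contains exactly one of $u,v$. It remains to exclude that one such face $F_3$ contains $u$ and another such face $F_4$ contains $v$. In that case a common vertex $w$ of $F_1,F_3,F_4$ differs from $u$ and $v$. Hence $F_1\cap F_3$ is an edge $uw$ and $F_1\cap F_4$ is an edge $vw$. So $F_1$ is a triangle, a contradiction.

$\boldsymbol{(2)}$ Suppose that both intersections are empty. Then, in $\mathsf R$, consecutive faces are at distance $2$ and opposite faces are at distance $4$. Let $\cH_{ij}$ be the set of hyperplanes of the square complex that separate the centres of $F_i$ and $F_j$. Its cardinality is their distance in $\mathsf R$, so
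\[
\cH_{13}=\cH_{12}\sqcup\cH_{23}=\cH_{14}\sqcup\cH_{34},\qquad \cH_{24}=\cH_{12}\sqcup\cH_{14}.
\]
It follows that $\cH_{12}=\cH_{34}$ and $\cH_{14}=\cH_{23}$. Hence each of the two hyperplanes in $\cH_{12}$ crosses each of the two in $\cH_{14}$. There is no other crossing among them, since a $\mathrm{CAT}(0)$ square complex has no three pairwise crossing hyperplanes. These four geodesic lines therefore bound a quadrilateral with four right angles. By the Gauss--Bonnet formula, its interior contains no vertex of $\mathsf R$. But each corner of the quadrilateral is the centre of a square, and one of the vertices of that square lies in its interior. This is a contradiction.
\end{proof}

\begin{definition}
A $5$-tiling of a closed oriented surface is \emph{wide} if every loop of length at most $20$ is null-homotopic.
\end{definition}

The next lemma is the only place where the genus has to be large.

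\begin{lemma}\label{lem:wide}
There is an integer $b_0$ such that $\Sigma_b$ has a wide $5$-tiling for all $b\geq b_0$.
\end{lemma}

\begin{proof}
Put $r=20$. Consider the regular tiling of the hyperbolic plane by pentagons, five at each vertex, with the metric of its radial square complex. Its group of orientation-preserving symmetries is transitive on vertices. Being finitely generated and linear, this group is residually finite and virtually torsion-free. So the tiling descends to a closed oriented surface $M_1$, of some genus $b_1\geq 2$, on which all essential loops are longer than $12r$. A cyclic cover $M_k\to M_1$ of degree $k$ has the same property, and its genus is $k(b_1-1)+1$. If $k$ is large, $M_k$ contains $2b_1$ disjoint balls of radius $6r$ centred at vertices. All these balls are discs, isomorphic to each other as oriented tiled surfaces.

Take two of the balls, $D=B(p,6r)$ and $D'$, and identify them. Choose a vertex $q\in D$ with $2r\leq d(p,q)\leq 3r$. Cut $D$ and $D'$ along the two copies of the geodesic segment $pq$, and reglue the cuts crosswise. This replaces $D\sqcup D'$ by the double cover $\widetilde D$ of $D$ branched at $p$ and $q$. The surface remains connected and its genus increases by $1$. It is still tiled by pentagons, and the two vertices over $p$ and $q$ have degree $10$. Performing this operation on $j$ disjoint pairs of balls, where $0\leq j\leq b_1-2$, we obtain $5$-tilings in every sufficiently large genus.

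To see that they are wide, we show that every ball $B(m,r)$ of the new surface lies in a disc. If $m$ is at distance at least $r$ from all the cuts, then $B(m,r)$ is a ball of $M_k$, which is a disc. Otherwise $B(m,r)$ lies in some $\widetilde D$ and projects into an open ball $B\subset D$ of radius $r$. The disc $B$ contains at most one of $p,q$, so every component of its preimage in $\widetilde D$ is a disc.
\end{proof}

\section{The graph of a diagonal branched cover}\label{sec:graph}

From now on $b\geq b_0$, and we fix a wide $5$-tiling of $\Sigma_b$. Let $H$ be the universal cover and $\pi=\pi_1(\Sigma_b)$ its deck group. The preimage of $\Delta$ in $H\times H$ is
\[
\cD=\bigsqcup_{\gamma\in\pi}\Delta_\gamma,\qquad \Delta_\gamma=\{(x,\gamma x): x\in H\}.
\]

\begin{definition}\label{def:dbc}
A \emph{diagonal branched cover} is a connected branched covering $\rho\colon X\to H\times H$, possibly of infinite degree, which is unbranched outside $\cD$ and has a finite ramification index $e\geq 1$ along each component of $\rho^{-1}(\cD)$. The index may depend on the component. A \emph{symmetry} of $X$ is a homeomorphism that covers an element of $\pi\times\pi$.
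\end{definition}

Let $\cP$ be the set of cells of the tiling of $H$, ordered by inclusion. Its order complex is the barycentric subdivision of $H$. The order complex of $\cP\times\cP$, with the product order, is thus a triangulation of $H\times H$. In it, $\Delta_\gamma$ is the subcomplex spanned by the pairs $(E,\gamma E)$ with $E\in\cP$.

Since $\cD$ is a subcomplex, the triangulation lifts to a locally finite triangulation of $X$. Orient each edge of $X$ so that its image is increasing in $\cP\times\cP$. For vertices $v,w$ of $X$, write
\[
v\leq w \quad\text{if there is an oriented edge path, possibly constant, from $v$ to $w$}.
\]
This is a partial order, and the symmetries of $X$ preserve it.

We call a vertex of $X$ \emph{low} if it lies over a pair of vertices of the tiling, and \emph{high} if it lies over a pair of faces. Every vertex of $X$ is above a low vertex and below a high vertex. For $c$ high and $v$ low, define the finite sets
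\[
L(c)=\{\text{low vertices } w\leq c\},\qquad U(v)=\{\text{high vertices } d\geq v\}.
\]

\begin{definition}
The graph $\G(X)$ has the low vertices of $X$ as its vertices. Two distinct vertices are adjacent if they belong to a common set $L(c)$.
\end{definition}

\begin{proposition}\label{prop:simply}
The graph $\G(X)$ is connected and locally finite. If $X$ is simply connected, then so is the clique complex $K$ of $\G(X)$.
\end{proposition}

\begin{proof}
Local finiteness follows from the finiteness of the sets $U(v)$ and $L(c)$.

For each vertex $p$ of $X$, choose a low vertex $a(p)\leq p$. Necessarily $a(v)=v$ when $v$ is low. Every simplex of $X$ has a largest vertex, which is below some high vertex $c$, and so $a$ sends all the vertices of the simplex into the clique $L(c)$. Thus $a$ defines a simplicial map $X\to K$. It is surjective on vertices, so $K$ is connected.

Let $vw$ be an edge of $K$, with $v,w\in L(c)$. Consider an edge path in $X$ that increases from $v$ to $c$ and then decreases to $w$. Its image under $a$ lies in the simplex $L(c)$, and is therefore homotopic to the edge $vw$ relative to its ends. Hence $a$ induces a surjection $\pi_1(X)\to\pi_1(K)$.
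\end{proof}

We now describe the order near one component of $\cD$. Let $B\subset H$ be an open ball of radius $9$. Since the tiling is wide, $B$ is disjoint from its other $\pi$-translates, so $B\times B$ meets $\cD$ only in $\Delta_1$. As $B$ is a disc, $\pi_1(B\times B-\Delta_1)$ is infinite cyclic and generated by a meridian. Therefore each component $X_B$ of $\rho^{-1}(B\times B)$ is a finite cyclic cover of $B\times B$, and \emph{every point of the diagonal of $B\times B$ has exactly one lift in $X_B$}.

\begin{definition}
An interval $[p,q]$ of $\cP\times\cP$ is \emph{singular} if it contains a pair of the form $(E,E)$, and \emph{regular} otherwise.
\end{definition}

\begin{lemma}\label{lem:lifts}
Let $p\leq q$ in $\cP\times\cP$, and suppose that the subcomplex spanned by $[p,q]$ lies in $B\times B$. Take all lifts in a fixed component $X_B$.
\begin{itemize}
\item[$\boldsymbol{(1)}$] If $[p,q]$ is singular, then every lift of $p$ is below every lift of $q$.
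\item[$\boldsymbol{(2)}$] If $[p,q]$ is regular, then every lift of $q$ is above exactly one lift of $p$, and every lift of $p$ is below exactly one lift of $q$.
\end{itemize}
\end{lemma}

\begin{proof}
$\boldsymbol{(1)}$ Let $s=(E,E)\in[p,q]$, and let $\tilde s$ be its unique lift. Given lifts $\tilde p$ and $\tilde q$, lift the edge from $p$ to $s$ starting at $\tilde p$, and lift the edge from $s$ to $q$ ending at $\tilde q$. (Either edge may reduce to a point.) This gives $\tilde p\leq\tilde s\leq\tilde q$.

$\boldsymbol{(2)}$ The subcomplex spanned by $[p,q]$ is a cone and is disjoint from $\cD$. Its preimage is therefore a disjoint union of copies of it. An oriented path from $\tilde p$ to $\tilde q$ projects into this subcomplex, so $\tilde p\leq\tilde q$ if and only if they lie in the same copy.
\end{proof}

\section{The Helly property}\label{sec:helly}

The following statement is the main step of the proof.

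\begin{proposition}\label{prop:key}
Let $X$ be a diagonal branched cover.
\begin{itemize}
\item[$\boldsymbol{(1)}$] If $(c_k)_{k\in I}$ is a non-empty family of high vertices and the sets $L(c_k)$ intersect pairwise, then $\bigcap_{k} L(c_k)\neq\emptyset$.
\item[$\boldsymbol{(2)}$] If $(v_k)_{k\in I}$ is a non-empty family of low vertices and the sets $U(v_k)$ intersect pairwise, then $\bigcap_{k} U(v_k)\neq\emptyset$.
\end{itemize}
\end{proposition}

\begin{proof}
The dual tiling is again a wide $5$-tiling. Passing to it keeps the triangulation of $X$ and reverses the order. So $\boldsymbol{(2)}$ is statement $\boldsymbol{(1)}$ for the dual tiling, and it suffices to prove $\boldsymbol{(1)}$.

Write $\rho(c_k)=(F_k,F'_k)$. By hypothesis, the faces $F_k$ intersect pairwise, and so do the faces $F'_k$.

\medskip
\noindent\textbf{Step 1. Reduction to one diagonal.}
By Lemma \ref{lem:faces} there are vertices $x_0\in\bigcap F_k$ and $y_0\in\bigcap F'_k$. All the products $F_k\times F'_k$ lie in $W=B(x_0,3)\times B(y_0,3)$. An oriented path ending at $c_k$ projects into $F_k\times F'_k$. As the sets $L(c_k)$ intersect pairwise, all the $c_k$ lie in one component of $\rho^{-1}(W)$, together with all the vertices below them.

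If $W\cap\cD=\emptyset$, this component maps homeomorphically onto the contractible set $W$. The lift of $(x_0,y_0)$ in it then belongs to every $L(c_k)$, and we are done.

Otherwise $W$ meets some $\Delta_\gamma$. After composing $\rho$ with $(1,\gamma^{-1})$, we may assume that $\gamma=1$. Then $d(x_0,y_0)<6$, so $W\subset B\times B$ for $B=B(x_0,9)$. For the rest of the proof, all lifts are taken in the component $X_B$ containing the $c_k$. Every interval that we consider lies below some $(F_k,F'_k)$, so Lemma \ref{lem:lifts} applies to it.

\medskip
\noindent\textbf{Step 2. Choice of a pair of vertices.}
Call an ordered pair $(k,l)\in I\times I$ \emph{separated} if
\[
F_k\cap F'_l=\emptyset .
\]
We allow $k=l$. Let $N\subset I$ be the set of indices that occur, in either position, in some separated pair. If $j\notin N$, then $F'_j$ meets every $F_k$ and $F_j$ meets every $F'_k$. So Lemma \ref{lem:faces} $\boldsymbol{(1)}$ provides vertices
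\[
x\in\bigcap_{k\in I}F_k\cap\bigcap_{j\notin N}F'_j,\qquad
y\in\bigcap_{k\in I}F'_k\cap\bigcap_{j\notin N}F_j .
\]
For $j\notin N$, the cell $E=F_j\cap F'_j$ contains both $x$ and $y$. Hence $(x,y)\leq (E,E)\leq (F_j,F'_j)$, and Lemma \ref{lem:lifts} $\boldsymbol{(1)}$ shows that \emph{every} lift of $(x,y)$ belongs to $L(c_j)$. It remains to find one lift of $(x,y)$ that belongs to $L(c_k)$ for all $k\in N$. We may assume that $N\neq\emptyset$.

\medskip
\noindent\textbf{Step 3. The two members of a separated pair select the same lift.}
Let $(k,l)$ be separated, and put
\[
m=(F_k\cap F_l,\;F'_k\cap F'_l)\in\cP\times\cP .
\]
We claim that
\begin{equation}\label{eq:regular}
[p,\rho(c_k)]\ \text{ and }\ [p,\rho(c_l)]\ \text{ are regular for every } p=(p_1,p_2)\leq m .
\end{equation}
Indeed, if $p\leq(E,E)\leq(F_k,F'_k)$, then $p_2\subset E\subset F_k$ and $p_2\subset F'_l$. If $p\leq(E,E)\leq(F_l,F'_l)$, then $p_1\subset E\subset F'_l$ and $p_1\subset F_k$. Both cases contradict $F_k\cap F'_l=\emptyset$.

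Apply \eqref{eq:regular} with $p=(x,y)$. By Lemma \ref{lem:lifts} $\boldsymbol{(2)}$, exactly one lift of $(x,y)$ is below $c_k$, and exactly one is below $c_l$. Call them $w_k$ and $w_l$. This defines $w_i$ for every $i\in N$. We now show that $w_k=w_l$.

By \eqref{eq:regular} with $p=m$, there are unique lifts $m_k\leq c_k$ and $m_l\leq c_l$ of $m$. Choose $u\in L(c_k)\cap L(c_l)$ and put $p=\rho(u)$, so that $p\leq m$. The interval $[p,m]$ is regular, being contained in $[p,\rho(c_k)]$. The lift of $p$ below $m_k$ is also below $c_k$. By \eqref{eq:regular} only one lift of $p$ is below $c_k$, so this lift is $u$. Thus $u\leq m_k$, and in the same way $u\leq m_l$. Since $[p,m]$ is regular, it follows that $m_k=m_l$. The lift of $(x,y)$ below $m_k$ is then below both $c_k$ and $c_l$, which gives $w_k=w_l$.

\medskip
\noindent\textbf{Step 4. All separated pairs select the same lift.}
Let $(k,l)$ and $(i,j)$ be separated. We claim that at least one of $(i,l)$ and $(k,j)$ is separated. If not, any two consecutive faces in the cyclic sequence
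\[
F_k,\quad F_i,\quad F'_l,\quad F'_j
\]
intersect, while $F_k\cap F'_l=\emptyset$ and $F_i\cap F'_j=\emptyset$. This contradicts Lemma \ref{lem:faces} $\boldsymbol{(2)}$.

By Step 3 we have $w_k=w_l$ and $w_i=w_j$, and the claim gives $w_i=w_l$ or $w_k=w_j$. So all the $w_k$ with $k\in N$ coincide. By Step 2, this vertex belongs to $L(c_k)$ for every $k\in I$.
\end{proof}

\begin{theorem}\label{thm:helly}
Let $b\geq b_0$ and let $X$ be a simply connected diagonal branched cover. Then $\G(X)$ is a locally finite Helly graph. Every group that acts properly and cocompactly on $X$ by symmetries is a Helly group.
\end{theorem}

\begin{proof}
If $Q$ is a clique of $\G(X)$, the sets $U(v)$ with $v\in Q$ intersect pairwise. By Proposition \ref{prop:key} $\boldsymbol{(2)}$, $Q$ is contained in some $L(c)$. As each $L(c)$ is a clique, every maximal clique has the form $L(c)$. So $\G(X)$ is clique-Helly by Proposition \ref{prop:key} $\boldsymbol{(1)}$. By Proposition \ref{prop:simply} and Theorem \ref{thm:local}, it is a locally finite Helly graph.

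Symmetries of $X$ induce automorphisms of $\G(X)$. A proper cocompact action on $X$ has finite vertex stabilizers and finitely many orbits of vertices. The induced action on the locally finite graph $\G(X)$ is therefore geometric.
\end{proof}

\begin{corollary}\label{cor:braid}
The group $\Gamma_{b,n}$ is Helly for all $b\geq b_0$ and $n\geq 2$.
\end{corollary}

\begin{proof}
Let $X^\circ$ be the Galois cover of $\Sigma_b\times\Sigma_b-\Delta$ with group $\Gamma_{b,n}$. Since $A_{12}$ is trivial in $\pi\times\pi$, this cover factors through $H\times H-\cD$. All meridians have finite order in $\Gamma_{b,n}$, so $X^\circ$ completes to a diagonal branched cover $X$. The group $\pi_1(X^\circ)=\langle\!\langle A_{12}^n\rangle\!\rangle$ surjects onto $\pi_1(X)$. It is generated by powers of meridians of $X-X^\circ$, which are trivial in $X$, so $X$ is simply connected. Finally, $\Gamma_{b,n}$ acts properly on $X$ by symmetries, with quotient $\Sigma_b\times\Sigma_b$. Now apply Theorem \ref{thm:helly}.
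\end{proof}

\begin{remark}\label{rmk:squares}
Proposition \ref{prop:key} fails for tilings by squares. Let $Q$ be a square of the standard grid, and let $Q_{\mathrm n},Q_{\mathrm e},Q_{\mathrm s},Q_{\mathrm w}$ be its neighbours to the north, east, south and west. The only pair of vertices below all of
\[
(Q,Q_{\mathrm e}),\quad (Q_{\mathrm w},Q),\quad (Q,Q_{\mathrm n}),\quad (Q_{\mathrm s},Q)
\]
is $(x,y)$, where $x$ and $y$ are the south-west and north-east corners of $Q$. The four corresponding intervals are regular. In a cyclic cover of degree at least $2$ branched over the diagonal, lift the first two pairs above one lift of $(x,y)$, and the last two above a different lift. Each of the first two shares a diagonal vertex with each of the last two, but no low vertex is below all four.

So we cannot separate the components of $\cD$ by subdividing a tiling into small squares. Their separation has to come from the topology of $\Sigma_b$, and this is why we assume $b\geq b_0$. We do not know whether the Main Theorem holds for all $b\geq 2$.
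\end{remark}

\section{Geometrical application: fundamental groups of Kodaira fibrations}\label{sec:kodaira}

\begin{theorem}\label{thm:kodaira}
Let $b\geq b_0$, and let $\mathbf f\colon S\to\Sigma_b\times\Sigma_b$ be a finite cover branched only over $\Delta$. Then $\pi_1(S)$ is a Helly group.
\end{theorem}

\begin{proof}
As $S$ is normal and $\Delta$ is smooth, $S$ is smooth and $\mathbf f$ has the local form $(u,v)\mapsto(u^e,v)$. Let $X$ be the universal cover of $S$. The map $\mathbf f$ lifts to a diagonal branched cover $X\to H\times H$, equivariant for $\mathbf f_*\colon\pi_1(S)\to\pi\times\pi$. Thus $\pi_1(S)$ acts properly and cocompactly on $X$ by symmetries, and Theorem \ref{thm:helly} applies.
\end{proof}

Together with Corollary \ref{cor:braid} and Theorem \ref{thm:consequences}, this proves the Main Theorem. It also covers the classical construction of \cite{At,Ko}.

\begin{corollary}
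Let a finite group $G$ act freely on a curve $C$, with $g(C/G)\geq b_0$, and let $h\colon C'\to C$ be a finite \'etale cover. If $S\to C'\times C$ is a finite cover whose branch locus is contained in the union of the graphs of the maps $t\circ h$, $t\in G$, then $\pi_1(S)$ is Helly, and hence biautomatic.
\end{corollary}

\begin{proof}
The union of these graphs is the preimage of the diagonal under the \'etale cover $C'\times C\to C/G\times C/G$. So Theorem \ref{thm:kodaira} applies to $S\to C/G\times C/G$.
\end{proof}

\begin{remark}\label{rmk:not}
Hyperbolic groups and cocompactly cubulated groups are Helly \cite{CCGHO}, but a diagonal double Kodaira fibration $S$ gives neither. If $\alpha,\beta\subset\Sigma_b$ are disjoint essential simple closed curves, the $\pi_1$-injective torus $\alpha\times\beta$ misses $\Delta$. A finite cover of it lifts to $S$, so $\pi_1(S)$ contains $\mathbb Z^2$. Moreover, a K\"ahler group acting geometrically on a $\mathrm{CAT}(0)$ cube complex is virtually a direct product of surface groups and a free abelian group \cite{DP}. If $\pi_1(S)$ were of this form, a finite cover of the aspherical surface $S$ would have signature zero, whereas $\sigma(S)>0$.
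\end{remark}

We conclude by showing that Theorem \ref{thm:kodaira} does not extend to all Kodaira fibrations. The following is the biautomatic counterpart of a theorem of Llosa Isenrich and Py \cite{LP} on $\mathrm{CAT}(0)$ groups.

\begin{proposition}\label{prop:monodromy}
Let $1\to R\to \Pi\to Q\to 1$ be an extension in which $R$ and $Q$ are fundamental groups of closed oriented surfaces of genus at least $2$. If $\Pi$ is biautomatic, then the monodromy $Q\to\operatorname{Out}(R)$ is injective or has finite image.
\end{proposition}

\begin{proof}
Suppose that the monodromy has a non-trivial kernel. Being normal in $Q$, the kernel contains two non-commuting elements, and their common centralizer in $Q$ is trivial. They have lifts $t_1,t_2\in\Pi$ that centralize $R$, so the centralizer of $\{t_1,t_2\}$ in $\Pi$ is exactly $R$. By Gersten and Short \cite{GS}, the centralizer of a finite subset of a biautomatic group is a rational subgroup, and is therefore undistorted.

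Let $\tau_R$ and $\tau_\Pi$ denote stable word length, with respect to a finite generating set of $R$ and a finite generating set of $\Pi$ containing it. There is a constant $\lambda$ with $\tau_\Pi\leq\tau_R\leq\lambda\tau_\Pi$ on $R$. As $\tau_\Pi$ is invariant under conjugation,
\[
\tau_R(trt^{-1})\leq\lambda\,\tau_R(r)\qquad\text{for all } t\in\Pi,\ r\in R.
\]
Only finitely many conjugacy classes of $R$ have stable length below a given bound. Hence each conjugacy class has a finite orbit under the monodromy group. A subgroup of finite index of this group then fixes every curve in a finite filling system, and so it is finite.
\end{proof}

\begin{corollary}\label{cor:basechange}
Let $S\to C$ be a Kodaira fibration and let $C'\to C$ be a finite cover that is not \'etale. Then the fundamental group of the Kodaira fibration $S\times_C C'\to C'$ is not biautomatic.
\end{corollary}

\begin{proof}
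The homomorphism $\pi_1(C')\to\pi_1(C)$ has image of finite index. By the Hurwitz formula, this image is the fundamental group of a surface of genus smaller than $g(C')$, so the homomorphism is not injective. Since $\sigma(S)>0$, the monodromy of $S\to C$ has infinite image. The monodromy of the pull-back therefore has infinite image and is not injective, and Proposition \ref{prop:monodromy} applies.
\end{proof}

\end{document}
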